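\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{THEOREM}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{DEFINITION}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hr}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gE}{\gamma_{\rm E}}
\newcommand{\low}{{\rm low}}
\newcommand{\op}{{\rm op}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Shape Resonances in Thin Films]{Shape Resonances in the BCS Critical Temperature of Thin Films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the BCS functional on a film of thickness $L$ with hard walls, for a pair potential with scattering length $a<0$ and no bound states. As the chemical potential $\mu$ tends to zero, the critical temperature is shown to be
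$$
T_c=\frac{2\pi e^{\gE}+o(1)}{L^2}\,\exp\frac{L/a+\Theta(s)}{2\lfloor s\rfloor+1}\,,\qquad s=\frac{\sqrt\mu L}{\pi}\,,
$$
with an explicit function $\Theta$, provided $s>1$ is not too close to an integer. This establishes, at low density, the oscillations predicted by Blatt and Thompson in 1963. A second formula holds uniformly for all $s\geq1$, including the resonances and the bulk limit. The results concern the full nonlinear functional, with no spatial symmetry imposed on the states.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

In BCS theory, a film of thickness $L$ at temperature $T$ and chemical potential $\mu$ is described by the functional
\begin{equation}\label{func}
\F(\Gamma)=\Tr h\gamma+T\Tr\Gamma\ln\Gamma+\iint_{\Omega\times\Omega}V(x-y)|\alpha(x,y)|^2\,dx\,dy\,,\qquad
\Gamma=\begin{pmatrix}\gamma&\alpha\\ \bar\alpha&1-\bar\gamma\end{pmatrix},
\end{equation}
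see \cite{HSrev}. Here $\Omega=(\R/\Lambda\Z)^2\times(0,L)$ with $\Lambda$ large, and $h=-\Delta-\mu$ has Dirichlet boundary conditions. The states are the operators $0\le\Gamma\le1$ on $L^2(\Omega)\oplus L^2(\Omega)$ of this form with $\Tr(1-\Delta)\gamma<\infty$. The normal state $\Gamma_0$ has $\alpha=0$ and $\gamma=(1+e^{h/T})^{-1}$.

The spectrum of $h$ consists of two-dimensional subbands, and a new one reaches the Fermi level whenever $s=\sqrt\mu L/\pi$ is an integer. Blatt and Thompson \cite{BT,TB} predicted that superconductivity is abruptly strengthened at these thicknesses, and called the effect a shape resonance. They used a contact interaction with an energy cutoff, and allowed pairing only within a subband. For that reduced model, Valentinis, van der Marel and Berthod \cite{VMB} showed that the predicted jumps are in fact continuous. Confined Fermi gases have been studied by formal and numerical methods in \cite{PBS,FP,PS}, among others.

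On the rigorous side, the critical temperature of translation-invariant states in $\R^3$ is characterized by a linear operator \cite{HHSS}, and its low density asymptotics was found by Hainzl and Seiringer \cite{HS}. In the presence of a boundary there are two different linear criteria, one for a lower and one for an upper bound \cite{R}. On a half-space with an attractive potential, both reproduce the bulk value in the weak coupling limit \cite{HRS,RS,R}. To our knowledge no asymptotic formula has been proved for films, even at the level of the exponent. We shall obtain the exponent and the prefactor for the functional (\ref{func}) itself.

\begin{definition}
The film is \emph{normal} at temperature $T$ if $\Gamma_0$ is the unique minimizer of $\F$ for all large $\Lambda$. It is \emph{superconducting} if, for all large $\Lambda$, $\Gamma_0$ is not a minimizer. We set
\begin{align*}
T_c^-&=\sup\{T\ge0: \text{the film is superconducting throughout }(0,T)\}\,,\\
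T_c^+&=\inf\{T\ge0: \text{the film is normal throughout }(T,\infty)\}\,.
\end{align*}
A statement about the \emph{critical temperature} $T_c$ is meant to hold for both $T_c^-$ and $T_c^+$.
\end{definition}

\begin{definition}
A potential $V:\R^3\to\R$ is \emph{admissible} if it is bounded, even and compactly supported, if $-\Delta+\lambda V\ge0$ for some $\lambda>1$, and if
$$
a=\frac1{4\pi}\Big\langle |V|^{1/2},\big(1+V^{1/2}(-\Delta)^{-1}|V|^{1/2}\big)^{-1}V^{1/2}\Big\rangle<0\,.
$$
Here $V^{1/2}=|V|^{1/2}\sgn V$. The number $a$ is the scattering length of $2V$, in the form given in \cite{HS}.
\end{definition}

For non-integer $s>1$, let $\nu=\lfloor s\rfloor$ be the number of occupied subbands, and let
\begin{multline*}
\Theta(s)=\ln\frac{\nu!^2}{2\pi}+\Big(1+\frac1{2\nu}\Big)\sum_{i=1}^\nu\ln(s^2-i^2)\\
-\frac1{2\nu+1}\sum_{i>\nu}\bigg[2\nu\ln\Big(1-\frac{s^2}{i^2}\Big)+\frac1\nu\sum_{j=1}^\nu\ln\frac{\max\{2ij,\,i^2+j^2-s^2\}}{i^2}\bigg].
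\end{multline*}
We write $\gE$ for Euler's constant.

\begin{thm}\label{thm1}
Let $V$ be admissible. As $\mu\to0$,
\begin{equation}\label{main}
\boxed{\ T_c=\frac{2\pi e^{\gE}+o(1)}{L^2}\,\exp\frac{L/a+\Theta(s)}{2\nu+1}\ }
\end{equation}
uniformly in all $L$ for which $s>1$ and $\dist(s,\Z)\ge\mu a^2$.
\end{thm}

The exponent $L/((2\nu+1)a)$ is that of \cite{TB}, with the scattering length in the role of the coupling constant. The sum over $j$ in $\Theta$ comes from pairs whose members lie in different subbands. Such pairs cannot be neglected in the prefactor.

To cover the resonances as well, let $s\ge1$ and $N=\lfloor s+1/2\rfloor$. Let $\mathcal K$ be the set of sequences $c=(c_n)_{n\ge1}$ with $c_1=1$, $c_n=1$ for $n<N$, $0\le c_N\le1$, and $c_n=0$ for $n>N$. This is at most a one-parameter family. Put $\sigma=\sum c_n$ and $Z=\sigma^2+\frac12\sum c_n^2$. For $i\ge1$ and $1\le j<i$ define
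\begin{align*}
p_{i0}&=\Big(\sigma+\frac{c_i}2\Big)^2, & b_{i0}&=\ln\frac{2\pi e^{\gE}}{L^2T}+\int_0^{\mu-\pi^2i^2/L^2}\tanh\Big(\frac x{2T}\Big)\frac{dx}x\,,\\
p_{ij}&=\frac{(c_i-c_j)^2}2\,, & b_{ij}&=\ln\max\Big\{1,\frac{s^2-i^2-j^2}{2ij}\Big\}-\ln\max\{2ij,\,i^2+j^2-s^2\}\,,
\end{align*}
and
\begin{equation}\label{defE}
E_T(c)=\lim_{J\to\infty}\bigg(\frac1Z\sum_{0\le j<i\le J}p_{ij}b_{ij}+\ln\frac{J!^2}{2\pi}\bigg).
\end{equation}

\begin{thm}\label{thm2}
Let $V$ be admissible. For small $\mu$ and all $s\ge1$, the equation
\begin{equation}\label{Tstar}
\boxed{\ \max_{c\in\mathcal K}E_{T_*}(c)=-\frac La\ }
\end{equation}
has a unique solution $T_*\in(0,\mu)$. As $\mu\to0$ one has $T_c/T_*\to1$, uniformly in $s\in[1,\infty)$.
\end{thm}

The bulk critical temperature is asymptotic to $T_{\rm b}=\frac8\pi e^{\gE-2}\mu\, e^{\pi/(2\sqrt\mu a)}$, by \cite{HS}. The following corollary gives the profile of a resonance and the way in which $T_{\rm b}$ is approached.

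\begin{cor}\label{cor}
Let $V$ be admissible and let $\mu\to0$.
\begin{enumerate}
\item[(i)] Fix an integer $N\ge2$ and $z\in(0,1)$, and let $y$ be the larger root of $y^2-(2N-1+3z)y+(2N+1)z=0$. If
$$
s-N=\sgn(2z-1)\exp\frac{(1-|2z-1|)L}{ya}\,,
$$
with $\sgn0=0$, then $\ln(T_c/\mu)=L/(ya)+O(1)$.
\item[(ii)] If $s\to\infty$ and $\dist(s,\Z)$ stays bounded away from zero, then
$$
\ln\frac{T_c}{T_{\rm b}}=\frac\pi{2\sqrt\mu|a|}\,\frac{\nu+\frac12-s}{\nu+\frac12}+o(1)\,.
$$
\item[(iii)] If $\mu L\to\infty$, then $T_c/T_{\rm b}\to1$.
\end{enumerate}
\end{cor}

As $z$ runs from $0$ to $1$, the number $y$ increases from $2N-1$ to $2N+1$. The jump in the exponent of (\ref{main}) is thus spread over an exponentially small range of $s$. By (ii) and (iii), the oscillations of $T_c$ persist up to thicknesses of order $1/(\mu|a|)$, and no further.

The proofs are given in the next section, and some elementary properties of $E_T$ are collected in the appendix. We use the technique of \cite{HS} of subtracting a free resolvent from the pair propagator and isolating a logarithmically large part of finite rank. We also need a nonlinear argument. The two linear criteria differ on pairs with one particle above and one below the Fermi level, and in a film these pairs matter at the order of the prefactor. Lemma~\ref{lem:ent} shows that they are suppressed in every state. It is a positive temperature form of a fact familiar from \cite{BBHS}: the energy controls the particle--particle and hole--hole blocks of $\Gamma-\Gamma_0$ linearly.

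\section{Proofs}

\subsection{Preliminaries}
Let $\eps=\sqrt\mu$. We measure lengths in units of $1/\eps$ and energies in units of $\mu$. The chemical potential becomes $1$, the thickness $\ell=\pi s$, and the potential $V_\eps(r)=\eps^{-2}V(r/\eps)$. The transverse modes are $u_n(x_3)=\sqrt{2/\ell}\,\sin(nx_3/s)$. The eigenvalues of $h$ are $k^2-\mu_n$, with $\mu_n=1-n^2/s^2$ and $k$ the momentum parallel to the film.

We fix $0<\delta<1/2$, and a parameter $\kappa\ge2$ which will be large depending on $\delta$. Then $\eps$ is taken small, and finally $\Lambda$ is taken large depending on all other parameters. Constants $C_0$ depend only on $V$, while constants $C$ may also depend on $\kappa$. The symbol $o(1)$ refers to $\eps\to0$ at fixed $\kappa$, and is uniform in $s$.

Write $t=\ln(1/T)$, $m_c(T)=E_T(c)/(4\pi\ell)$ and $m=\max_{c\in\mathcal K}m_c$. We show in the appendix that for $T\le1$
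\begin{gather}
1/C_0\le\partial m_c/\partial t\le C_0\,,\label{slope}\\
m_c(T)=\frac1{2\pi^2}\Big(t+\gE-2+\ln\frac8\pi\Big)+O\Big(T+\frac{1+t+\ln s}s\Big)\,,\label{bulk}
\end{gather}
and that (\ref{bulk}) also holds with $(4\pi\ell)^{-1}\sum_i(b_{i0}+2\ln i)$ on the left. Equation (\ref{Tstar}) reads $m(T_*)=1/(4\pi|a|\eps)$. It therefore has a unique solution in $(0,1)$, and $1/C_0\le\eps\ln(1/T_*)\le C_0$.

We identify Hilbert--Schmidt operators with their kernels. A symmetric function $R(\xi,\xi')$ on $[-1,\infty)^2$ acts on symmetric kernels as $R(h_x,h_y)$. With $K_T(\xi)=\xi/\tanh(\xi/2T)$, we shall use
\begin{gather*}
H=1+\frac{\xi+\xi'}2\,,\qquad G=\frac1{H+\kappa^2}\,,\\
K=\frac{K_T(\xi)+K_T(\xi')}2\,,\qquad B=\frac{\tanh(\xi/2T)+\tanh(\xi'/2T)}{\xi+\xi'}\,.
\end{gather*}
Thus $H$ acts as $-(\Delta_x+\Delta_y)/2$. The function $K$ increases with $T$, and $0<B\le1/K$ by \cite[Lemma~2.7]{RS}.

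The two linear criteria are as follows. First, with
$$
\Hr=\frac T2\Tr\big[\Gamma(\ln\Gamma-\ln\Gamma_0)+(1-\Gamma)(\ln(1-\Gamma)-\ln(1-\Gamma_0))\big],
$$
which is positive unless $\Gamma=\Gamma_0$, one has
\begin{equation}\label{klein}
\F(\Gamma)-\F(\Gamma_0)=\Hr+\langle\alpha,V_\eps\alpha\rangle\,,\qquad \Hr\ge\langle\alpha,K\alpha\rangle\,.
\end{equation}
See \cite{FHSS} and \cite[Lemmas~4.1 and~4.2]{HSrev}. Second, $\Gamma_0$ is not a minimizer if
\begin{equation}\label{hess}
\langle\alpha,(B^{-1}+V_\eps)\alpha\rangle<0
\end{equation}
for some symmetric $\alpha\in H^1_0(\Omega\times\Omega)$, since this form is half the Hessian of $\F$ at $\Gamma_0$ \cite{FHL,R}.

The potential will enter only through its scattering solution at energy $-\kappa^2$. Put $\eta=\eps^{3/2}$.

\begin{lem}\label{lem:scat}
There is a real, even function $f=1+w$ with $w\in H^2(\R^3)$ and $(-\Delta+\kappa^2)w=-V_\eps f$. It satisfies $|f|\le C_0$ and
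\begin{equation}\label{wbd}
|w(r)|+|r||\nabla w(r)|\le C_0\,\eps\, e^{-\kappa|r|/2}/|r|\,.
\end{equation}
The number $g=-\int V_\eps f$ obeys
\begin{equation}\label{g}
\frac1g=\frac1{4\pi|a|\eps}+\frac\kappa{4\pi}+o(1)=m(T_*)+\frac\kappa{4\pi}+o(1)\,.
\end{equation}
If $V$ is replaced by $V/(1-3\eta)$, the bounds on $f$ and $w$ persist and $g$ changes by a factor $1+O(\eta)$.
\end{lem}

\begin{proof}
In the original units, the equation is equivalent to
$$
\big(1+V^{1/2}(-\Delta+\eps^2\kappa^2)^{-1}|V|^{1/2}\big)V^{1/2}f=V^{1/2}\,.
$$
Expanding the Yukawa kernel shows that the operator on the left equals
$$
1+V^{1/2}(-\Delta)^{-1}|V|^{1/2}-\frac{\eps\kappa}{4\pi}|V^{1/2}\rangle\langle|V|^{1/2}|+O(\eps^2\kappa^2)
$$
in norm. It is therefore invertible, and $\int Vf=4\pi a(1+\eps\kappa a)+O(\eps^2\kappa^2)$. Rescaling gives (\ref{g}). Moreover $Vf$ is bounded in $L^2$ and has compact support. Hence $w$, and then $Vf$, are bounded in $L^\infty$, and (\ref{wbd}) follows from the explicit kernel. The last claim holds because the change of $V$ alters the operator by $O(\eta)$.
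\end{proof}

For a symmetric kernel $\Phi$ and $X\in\Omega$, let $(\tau_r\Phi)(X)=\Phi(X+r/2,X-r/2)$, understood to be zero if one of the two points lies outside $\Omega$. Let $\tau=\tau_0$. Then $\tau^*\phi$ is the kernel of multiplication by $\phi$, and $\langle\Phi,V_\eps\Phi\rangle=\int V_\eps(r)\|\tau_r\Phi\|^2dr$. We define
$$
[R]=\inf\Big\{\int_{-1}^\infty\zeta(\xi)\sqrt{1+\xi}\,d\xi\ :\ |R(\xi,\xi')|\le\zeta(\xi)+\zeta(\xi')\Big\},
$$
where $\zeta$ is required to be bounded, piecewise continuous and $O(\xi^{-2})$ at infinity.

\begin{lem}\label{lem:tr}
If $[R]>0$, then for large $\Lambda$ and all $|r|\le1$
$$
\|\tau_r|R|^{1/2}\|^2\le C_0[R]\,,\qquad\|(\tau_r-\tau)|R|^{1/2}\|^2\le C_0|r|^4[H^2R]\,.
$$
\end{lem}

\begin{proof}
Extend $\Phi=|R|^{1/2}\psi$, as an odd function of $x_3$ and of $y_3$, to the torus $\mathbb T=(\R/\Lambda\Z)^2\times\R/2\ell\Z$. Its Fourier coefficients $\hat\Phi(p,p')$ are symmetric and vanish if $p_3p_3'=0$. The function $X\mapsto\Phi(X+r/2,X-r/2)$ on $\mathbb T$ has Fourier coefficients
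$$
\sum_{p+p'=P}\hat\Phi(p,p')\cos\frac{(p-p')\cdot r}2\,.
$$
By the Cauchy--Schwarz inequality, its squared norm is at most $C_0\|\psi\|^2$ times
$$
\sup_P\frac1{|\mathbb T|}\sum_{p+p'=P,\ p_3p_3'\ne0}|R(p^2-1,p'^2-1)|\,.
$$
At most $2s\sqrt{1+\xi}$ non-zero integers $n$ satisfy $n^2/s^2-1\le\xi$. Hence
\begin{equation}\label{dos}
\lim_{\Lambda\to\infty}\frac1{|\mathbb T|}\sum_{p_3\ne0}\zeta(p^2-1)\le C_0\int_{-1}^\infty\zeta(\xi)\sqrt{1+\xi}\,d\xi\,,
\end{equation}
and the first bound follows.

Since $|\cos((p-p')\cdot r/2)-1|\le|r|^2H$, the same argument gives the second bound away from the two layers of width $|r|/2$ at the walls. On the part of these layers where $\tau_r\Phi$ has been set to zero, we must estimate $\tau\Phi$. This function vanishes on the walls together with its normal derivative, so its norm on the layers is at most $C_0|r|^2\|\partial_3^2\tau\Phi\|$. As $|p+p'|^2\le4H$, the same argument applies once more.
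\end{proof}

Let $\omega=\eps^{60}$, $\omega'=\eps^{10}$ and $\bar H=2\kappa^2/\eta$. We denote by $1_\low$ the indicator function of the region $|\xi|,|\xi'|\le\omega$. We denote by $1_\op$ that of the region where one of $\xi,\xi'$ lies in $[-1,-\omega']$ and the other in $[\omega',15]$. Define
$$
R_0=\frac1K-G\,,\qquad R^+=R_0\,(1-1_\op)\,1_{H\le\bar H}\,,\qquad R^-=B\,1_{\xi\xi'>0}-G\,.
$$
Let $0\le t\le C_0/\eps$. Since $H-1\le K\le H+3$, we have
$$
0\le R_0\le\frac C{K(1+H)}\,,\qquad R^-\le R_0(1-1_\op)\,.
$$
For $H\le2$ we have $-G\le R^-\le1/K$, and for $H\ge2$ we have $|R^-|\le CH^{-2}+CH^{-1}(e^{-\xi}+e^{-\xi'})$. It follows that for $R=R_0$ and for $R=R^-$
\begin{equation}\label{br1}
[R]\le C(1+t)\,,\qquad[R\,1_{H>\bar H}]\le C\eps^{3/4}\,,\qquad[H^2R\,1_{H\le\bar H}]\le C\eps^{-9/4}\,,
\end{equation}
and also
\begin{equation}\label{br2}
[R_0(1-1_\low)]\le C|\ln\eps|\,,\qquad[\min\{R^-,0\}]\le C\,.
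\end{equation}

\subsection{The effective operator}
We now study the operator $\chi[R]=\tau R\tau^*$ on $L^2(\Omega)$. It decomposes according to the momentum $Q$ parallel to the film. For $\varphi\in L^2(0,\ell)$ and $j\in\Z$, let $\varphi_j=\ell^{-1}\int_0^\ell\varphi(x_3)\cos(jx_3/s)\,dx_3$. Then $\|\varphi\|^2=\ell\sum_j|\varphi_j|^2$ and $\langle u_nu_{n'},\varphi\rangle=\varphi_{n-n'}-\varphi_{n+n'}$. In the limit $\Lambda\to\infty$ the fibers are thus given by
\begin{equation}\label{fiber}
\begin{split}
\langle\varphi,\chi_Q[R]\varphi\rangle&=\sum_{n,n'\ge1}I_{nn'}(Q)\,|\varphi_{n-n'}-\varphi_{n+n'}|^2\,,\\
I_{nn'}(Q)&=\int_{\R^2}R\big(k^2-\mu_n,(k+Q)^2-\mu_{n'}\big)\frac{dk}{(2\pi)^2}\,.
\end{split}
\end{equation}
Extend $I_{nn'}$ to $\Z^2$, evenly in each index and by zero if $nn'=0$. The sum in (\ref{fiber}) is a quarter of the sum over $\Z^2$, and therefore
\begin{equation}\label{schur}
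|\langle\varphi,\chi_Q[R]\varphi\rangle|\le\|\varphi\|^2\sup_{j:\,\varphi_j\ne0}\frac1\ell\sum_{n\in\Z}|I_{n,n-j}(Q)|\le C_0[R]\,\|\varphi\|^2\,.
\end{equation}

For finite $\Lambda$ the integrals are replaced by Riemann sums. After restriction to $H\le\bar H$ only finitely many of them occur, and the integrands are Lipschitz continuous apart from jumps along a bounded number of circles. The sums then converge uniformly in $Q$. The region $H>\bar H$ contributes $O(\eps^{3/4})$, by Lemma~\ref{lem:tr} and (\ref{br1}). Hence the bounds in Lemma~\ref{lem:spec} below also hold for large finite $\Lambda$.

For $c\in\mathcal K$ let $\varphi^c=\sum_nc_nu_n^2$. Its only non-zero coefficients are $\varphi^c_0=\sigma/\ell$ and $\varphi^c_{\pm2j}=-c_j/(2\ell)$. So $\|\varphi^c\|^2=Z/\ell$, and
\begin{equation}\label{expect}
\frac{\langle\varphi^c,\chi_0[R]\varphi^c\rangle}{\|\varphi^c\|^2}=\frac1{\ell Z}\sum_{0\le j<i}p_{ij}\,I_{i+j,\,i-j}(0)\,.
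\end{equation}
The next lemma relates such sums to $E_T$.

\begin{lem}\label{lem:sum}
Uniformly in $s$, $T$ and $c$,
$$
\frac1{4\pi\ell Z}\sum_{0\le j<i}p_{ij}\big(b_{ij}+\ln(i^2+j^2+\kappa^2s^2)\big)=m_c(T)+\frac\kappa{4\pi}+O(1/\kappa)\,.
$$
\end{lem}

\begin{proof}
Set $p_{ij}=0$ for $j\ge i$. Only $j\le N$ contributes. For $i>N$ the weights $p_{ij}=p_{\infty j}$ do not depend on $i$, and $\sum_jp_{\infty j}=Z$. Moreover
\begin{align*}
\sum_{i\le N}\sum_j(p_{ij}-p_{\infty j})&=(N+1)\sigma^2+\frac14\sum c_n^2+\frac12\Big(N\sum c_n^2-\sigma^2\Big)-NZ=\frac Z2\,.
\end{align*}
Let $y_j^2=j^2+\kappa^2s^2$. By the product formula for $\sinh$,
$$
\lim_{J\to\infty}\Big(\sum_{i\le J}\ln(i^2+y_j^2)-\ln\frac{J!^2}{2\pi}\Big)=\ln\frac{2\sinh\pi y_j}{y_j}=\kappa\ell-\ln(\kappa s)+O(s/\kappa)\,.
$$
We average this over $j$ with the weights $p_{\infty j}/Z$. For $i,j\le N$ we have $\ln(i^2+y_j^2)=2\ln(\kappa s)+O(\kappa^{-2})$. Replacing $p_{\infty j}$ by $p_{ij}$ therefore adds $\ln(\kappa s)+O(s/\kappa^2)$. Comparison with (\ref{defE}) gives the claim.
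\end{proof}

Let $c^\nu\in\mathcal K$ be the indicator function of $\{1,\dots,\nu\}$.

\begin{lem}\label{lem:spec}
Let $T_*/2\le T\le2T_*$ and $M=m(T)+\kappa/(4\pi)$. Then
\begin{equation}\label{upper}
\sup_Q\|\chi_Q[R^+]\|\le M+C_0/\kappa+o(1)\,,
\end{equation}
and there is a $c\in\mathcal K$ with
\begin{equation}\label{lower}
\langle\varphi^c,\chi_0[R^-]\varphi^c\rangle\ge\big(M-C_0/\kappa-o(1)\big)\|\varphi^c\|^2\,.
\end{equation}
If $s\le\eps^{-4}$ and $\dist(s,\Z)\ge a^2\eps^2$, then also $m(T)=m_{c^\nu}(T)+o(1)$.
\end{lem}

\begin{proof}
Both $t$ and $M$ are of order $1/\eps$. We shall use two elementary facts. The first concerns a self-adjoint operator $A$, a projection $\Pi$, and numbers $y$ and $d>0$. If $A\le y$ on the range of $\Pi$ and $A\le y-d$ on that of $\Pi^\perp$, in the sense of forms, then
\begin{equation}\label{pert}
A\le y+\|\Pi A\Pi^\perp\|^2/d\,.
\end{equation}
The second is that for $\xi=p^2-1$ and $\xi'=p'^2-1$, with $p,p'\in\R^3$ and $|p-p'|\le1$,
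\begin{equation}\label{amhm}
R_0(\xi,\xi')\le\frac{R_0(\xi,\xi)+R_0(\xi',\xi')}2+\frac{C|p-p'|^2}{(1+p^2)^2}\,.
\end{equation}
This follows by applying the identity $\frac1{2x}+\frac1{2y}-\frac2{x+y}=\frac{(x-y)^2}{2xy(x+y)}$ to $1/K$ and to $G$. Finally, for $R_0$ and for $R^-$ the diagonal integrals $I_{nn}(0)$ equal
\begin{equation}\label{diag}
I_n=\frac1{4\pi}\big(b_{n0}+\ln(n^2+\kappa^2s^2)\big)\,,
\end{equation}
by (\ref{FF0}) below. Let $Q_0=\eps^{30}$. We distinguish three cases.

\smallskip
\emph{Case 1: $|Q|\ge Q_0$.} The set of $k$ on which $|\xi|,|\xi'|\le y$ lies in a strip of width $2y/|Q|$, and it meets every line in a set of length at most $C\sqrt y$. Its area is thus at most $Cy^{3/2}/|Q|$. Since $R_0\le2/\max\{|\xi|,|\xi'|\}$, a dyadic decomposition shows that $R_01_\low$ has $I_{nn'}(Q)\le C\omega^{1/2}/Q_0=C$. These integrals vanish for $n>2s$. By (\ref{schur}) and (\ref{br2}), $\|\chi_Q[R^+]\|\le C|\ln\eps|$, which is less than $M$.

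\smallskip
\emph{Case 2: $|Q|\le Q_0$ and $s\ge\eps^{-4}$.} Let $\bar M=\ell^{-1}\sum_{n\ge1}I_n$. By (\ref{bulk}), the remark following it, and the product formula for $\sinh$, we have $\bar M=M+o(1)$. Let $\Pi$ project onto the functions with $\varphi_j=0$ for $|j|>sQ_0^{1/2}$.

For $R_01_\low$, the integral $I_{n,n-j}(Q)$ vanishes unless $|j||2n-j|/s^2\le CQ_0$. If $|j|>sQ_0^{1/2}$, this leaves at most $C(1+sQ_0^{1/2})$ values of $n$. Each integral is at most $Ct$, so (\ref{schur}) gives
$$
\|\Pi^\perp\chi_Q[R_01_\low]\Pi^\perp\|\le Ct(1/s+Q_0^{1/2})\le C\eps^3\,.
$$
Since $0\le\chi_Q[R_01_\low]\le C/\eps$, it follows that $\|\chi_Q[R_01_\low]\Pi^\perp\|\le C\eps$. With (\ref{br2}) we get $\|\chi_Q[R^+]\Pi^\perp\|\le C|\ln\eps|$.

Now let $\varphi=\Pi\varphi$, and expand the squares in (\ref{fiber}) for $R=R^+$. The mixed terms are bounded by $Ct(\sum_j|\varphi_j|)^2\le C\eps^3\|\varphi\|^2$. By (\ref{amhm}), the others add up to
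$$
\frac12\sum_j|\varphi_j|^2\sum_{n\in\Z}I_{n,n-j}(Q)\le(\bar M+CQ_0)\|\varphi\|^2\,.
$$
Thus (\ref{upper}) follows from (\ref{pert}), with $d$ of order $1/\eps$.

The normalized constant function has expectation $\bar M$ in $\chi_0[R^-]$. Its distance from $\varphi^c/\|\varphi^c\|$ is at most $Cs^{-1/2}\le C\eps^2$. Since $\|\chi_0[R^-]\|\le C/\eps$, this gives (\ref{lower}).

\smallskip
\emph{Case 3: $|Q|\le Q_0$ and $s\le\eps^{-4}$.} Let $A=\chi_0[R_0(1-1_\op)]$. We first show that
\begin{equation}\label{toA}
\chi_Q[R^+]\le A+o(1)\,,
\end{equation}
by comparing the integrals $I_{nn'}$. Those of $R^+$ involve only $|k|\le1/\eps$ and $n,n'\le s/\eps$. For $n=n'$, (\ref{amhm}) gives $I_{nn}(Q)\le I_n+CQ_0^2$.

For $n\ne n'$, replacing $Q$ by $0$ changes $\xi'$ by at most $3Q_0/\eps$. Since $|\mu_n-\mu_{n'}|\ge3/s^2$, we have $K\ge1/s^2$ during this change, so that $R_0\le s^2$ and $|\partial R_0/\partial\xi'|\le Cs^4$. The value of $1_\op$ changes only on a set of $k$ of area at most $CQ_0/\eps$. Hence $I_{nn'}(Q)$ exceeds the corresponding integral for $A$ by at most $CQ_0\eps^{-3}s^4\le C\eps^{11}$. Summing these errors as in (\ref{schur}) proves (\ref{toA}).

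Next we locate the top of the spectrum of $A$. Because $\omega\ll1/s^2$,
$$
A_0=\chi_0[R_01_\low]=\sum_{n\le N}\lambda_n|u_n^2\rangle\langle u_n^2|\,.
$$
Here $\lambda_n=\lambda$ for $n<N$ and $0\le\lambda_N\le\lambda$, where $\lambda=t/(2\pi)+O(|\ln\eps|)$. Also $\lambda_1\ge\lambda/3$, because $\mu_1\ge0$. By (\ref{br2}), $\|A-A_0\|\le C|\ln\eps|$.

Since $\langle u_n^2,u_{n'}^2\rangle=(1+\delta_{nn'}/2)/\ell$, the non-zero eigenvalues of $\ell A_0$ are those of the matrix $\sqrt{\lambda_n\lambda_{n'}}+\lambda_n\delta_{nn'}/2$. This is a rank one perturbation of a diagonal matrix. Its largest eigenvalue $y$ is at least $\max\{\frac32\lambda_1,\sum\lambda_n\}$, and all others are at most $\lambda_1/2$. The top eigenvalue of $A_0$ is therefore separated from the rest by a gap of order $1/\eps$. The corresponding eigenfunction is $\varphi^c$, where
\begin{equation}\label{evec}
c_n\propto\frac{\lambda_n}{y-\lambda_n/2}\,,\qquad\sum_n\frac{\lambda_n}{y-\lambda_n/2}=1\,.
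\end{equation}
With the normalization $c_1=1$ we have $c\in\mathcal K$. For this $c$, (\ref{pert}) yields
\begin{equation}\label{topA}
\|A\|\le\langle\varphi^c,A\varphi^c\rangle/\|\varphi^c\|^2+C\eps|\ln\eps|^2\,.
\end{equation}

It remains to evaluate (\ref{expect}), which we do for any $c\in\mathcal K$. The terms with $j=0$ are given by (\ref{diag}). For $1\le j\le N$, let $\xi=k^2-\mu_{i+j}$ and $\xi'=k^2-\mu_{i-j}$. Then $x=(\xi+\xi')/2$ ranges over $x\ge(i^2+j^2-s^2)/s^2$, and $\xi\xi'>0$ means $|x|>2ij/s^2$. Hence
\begin{equation}\label{ideal}
\int_0^\infty\Big(\frac{2\cdot1_{\xi\xi'>0}}{|\xi+\xi'|}-G\Big)d(k^2)=b_{ij}+\ln(i^2+j^2+\kappa^2s^2)\,.
\end{equation}

Where $\xi\xi'>0$, the function $R_0(1-1_\op)$ is at most the integrand in (\ref{ideal}). Opposite signs occur only if $i<s+N$, on an interval of length at most $1$, and there $\xi\le4ij/s^2\le15$. On this interval the excess over the integrand is $G\le\kappa^{-2}$ where $1_\op=1$. On the remaining part, of length at most $2\omega'$, it is $1/K\le s^2$. Since $\sum_jp_{ij}\le C_0Z$, Lemma~\ref{lem:sum} gives
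\begin{equation}\label{eA}
\langle\varphi^c,A\varphi^c\rangle/\|\varphi^c\|^2\le m_c(T)+\kappa/(4\pi)+C_0/\kappa+o(1)\,.
\end{equation}
The function $R^-$ differs from the integrand in (\ref{ideal}) by at most $2s^2(e^{-|\xi|/T}+e^{-|\xi'|/T})$. This contributes $O(s^2T)=o(1)$ to (\ref{expect}). Thus
\begin{equation}\label{eB}
\langle\varphi^c,\chi_0[R^-]\varphi^c\rangle/\|\varphi^c\|^2\ge m_c(T)+\kappa/(4\pi)-C_0/\kappa-o(1)\,.
\end{equation}
Now (\ref{upper}) follows from (\ref{toA}), (\ref{topA}) and (\ref{eA}). The bound (\ref{lower}) is (\ref{eB}) for a maximizing $c$.

Finally, if $\dist(s,\Z)\ge a^2\eps^2$, then $|\mu_N|\ge a^2\eps^6>\omega$. So $\lambda_N$ is $0$ or $\lambda$, and (\ref{evec}) gives $c=c^\nu$. Since $\chi_0[R^-]\le A$, the bounds (\ref{lower}), (\ref{topA}) and (\ref{eA}) imply $m\le m_{c^\nu}+C_0/\kappa+o(1)$. As $m$ and $m_{c^\nu}$ do not depend on $\kappa$, the last claim follows.
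\end{proof}

\subsection{The normal phase}
We show that the film is normal for $T\ge T_+=e^\delta T_*$. Let $T_1=\exp(-\eps^{-1/2})$, which exceeds $T_+$. In this subsection $K$ is evaluated at the temperature $T_+$ if $T\le T_1$, and at $T_1$ otherwise. By monotonicity, (\ref{klein}) remains true.

Let $\Gamma$ be any state, and put
$$
R=\max\Big\{\frac1K-\frac G{1-\eta},0\Big\}\,,\qquad\psi=R^{1/2}K\alpha\,,\qquad\Phi=R^{1/2}\psi\,,\qquad u=\alpha-\Phi\,.
$$
Since $K\ge H-1$, we have $R\le R_01_{H\le\bar H}$. By Lemma~\ref{lem:tr} and (\ref{br1}), for $r$ in the support of $V_\eps$,
\begin{equation}\label{Phibd}
\|\tau\Phi\|\le C\eps^{-1/2}\|\psi\|\,,\qquad\|(\tau_r-\tau)\Phi\|\le C\eps^{7/8}\|\psi\|\,.
\end{equation}
Considering the regions $R>0$ and $R=0$ separately, one finds
\begin{equation}\label{split}
\langle\alpha,K\alpha\rangle\ge\|\psi\|^2+(1-\eta)\langle u,(H+\kappa^2)u\rangle\,.
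\end{equation}

In the last term we drop the kinetic energy of the center of mass $X$. Let $u_X(r)$ be $(\tau_ru)(X)$ multiplied by a smooth cutoff, on the scale $\Lambda/4$, in the components of $r$ parallel to the film. By the Dirichlet conditions, $u_X\in H^1(\R^3)$ for almost every $X$. The localization error is $O(\Lambda^{-2})\|u\|^2$, and hence
\begin{equation}\label{ims}
(1-\eta)^2\langle u,(H+\kappa^2)u\rangle\ge(1-3\eta)\int_\Omega\langle u_X,(-\Delta+\kappa^2)u_X\rangle\,dX\,.
\end{equation}

Let $\tilde V=V_\eps/(1-3\eta)$, with $\tilde f$, $\tilde w$ and $\tilde g$ as in Lemma~\ref{lem:scat}. For fixed $X$ write $z=(\tau\Phi)(X)$, $d(r)=(\tau_r\Phi)(X)-z$ and $u_X=z\tilde w+v$. The scattering equation gives the identity
\begin{multline*}
\langle u_X,(-\Delta+\kappa^2)u_X\rangle+\int\tilde V|u_X+z+d|^2\\
=-\tilde g|z|^2+2\re\bar z\int\tilde V\tilde fd+\langle v,(-\Delta+\kappa^2)v\rangle+\int\tilde V|v+d|^2\,.
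\end{multline*}
By admissibility and Hardy's inequality, $-\Delta+\tilde V\ge|V_\eps|/C_0$. The sum of the last two terms is therefore at least $-C_0\int|V_\eps||d|^2$. We integrate over $X$, and use (\ref{Phibd}) and $\int|V_\eps|\le C_0\eps$. Together with $\Hr\ge\eta\Hr+(1-\eta)\langle\alpha,K\alpha\rangle$, (\ref{split}) and (\ref{ims}), this gives
\begin{equation}\label{red}
\F(\Gamma)-\F(\Gamma_0)\ge\eta\Hr+(1-C\eps^{11/8})\|\psi\|^2-g\|Y\psi\|^2\,,\qquad Y=\tau R^{1/2}\,.
\end{equation}
If $T>T_1$, then $g\|Y\|^2\le C\eps^{1/2}$ by (\ref{br1}), and the film is normal.

Now let $T_+\le T\le T_1$. If $\kappa$ is large enough depending on $\delta$, then (\ref{upper}), (\ref{slope}) and (\ref{g}) imply
$$
g\|Y(1-1_\op)\|^2\le g\|\chi[R^+]\|\le1-\delta\eps/C_0\,.
$$
Moreover $\|Y(1-1_\low)\|^2\le C|\ln\eps|$ by (\ref{br2}). With $\psi_\op=1_\op\psi$ and $\phi=Y1_\low\psi$, we thus have
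$$
g\|Y\psi\|^2\le\Big(1-\frac{\delta\eps}{C_0}\Big)\big(\|\psi\|^2-\|\psi_\op\|^2\big)+C\eps|\ln\eps|\,\|\psi\|\|\psi_\op\|+2g\re\langle\phi,Y\psi_\op\rangle\,.
$$
The middle term is at most $\frac12\|\psi_\op\|^2+o(\eps)\|\psi\|^2$. Hence
\begin{equation}\label{red2}
\F(\Gamma)-\F(\Gamma_0)\ge\eta\Hr+\frac{\delta\eps}{2C_0}\|\psi\|^2-2g\re\langle\phi,Y\psi_\op\rangle\,.
\end{equation}
The last term will be absorbed by the small multiple of $\Hr$ that we have kept. We write $\|\cdot\|_\infty$ and $\|\cdot\|_2$ for the operator and Hilbert--Schmidt norms.

\begin{lem}\label{lem:ent}
Let $U$ be a symmetric kernel with $U=1_\op U$ and $\|U\|_\infty\le\omega'/2$. Then every state satisfies
$$
\Hr\ge\re\langle U,\alpha\rangle-T^{-1}e^{-\omega'/2T}\|U\|_2^2\,.
$$
\end{lem}

\begin{proof}
Let
$$
\mathbb H=\begin{pmatrix}h&0\\0&-h\end{pmatrix},\qquad W=-\begin{pmatrix}0&U\\U^*&0\end{pmatrix},\qquad\Xi(x)=-T\ln(1+e^{-x/T})\,.
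$$
The relative entropy of $\Gamma$ with respect to $(1+e^{(\mathbb H+W)/T})^{-1}$ is non-negative. Written out, this says
$$
2\Hr+\Tr W\Gamma\ge\Tr\big[\Xi(\mathbb H+W)-\Xi(\mathbb H)\big]\,,
$$
and $\Tr W\Gamma=-2\re\langle U,\alpha\rangle$.

Let $\mathcal P_+$ and $\mathcal P_-$ be the spectral subspaces of $h$ for $[\omega',15]$ and $[-1,-\omega']$. Both $\mathbb H$ and $W$ leave the finite-dimensional spaces $\mathcal P_+\oplus\mathcal P_-$ and $\mathcal P_-\oplus\mathcal P_+$ invariant, and $W$ vanishes on the orthogonal complement of their sum. For $0\le y\le1$, the operator $\mathbb H+yW$ is at least $\omega'/2$ on the first space and at most $-\omega'/2$ on the second. On each of these half-lines $|\Xi''|\le T^{-1}e^{-\omega'/2T}$. So the second derivative of $\Tr[\Xi(\mathbb H+yW)-\Xi(\mathbb H)]$ is bounded by $T^{-1}e^{-\omega'/2T}\|W\|_2^2$. Its first derivative at $y=0$ is $\Tr\Gamma_0W=0$. Taylor's formula gives the claim.
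\end{proof}

Where $\xi,\xi'\le15$ we have $RK=1-KG/(1-\eta)$. Restricted to this region, the multiplier $RK$ maps bounded operators to bounded operators, with norm at most $C$. For $K$ this is clear, and for $G$ it follows from the formula
$$
G\alpha=\int_0^\infty e^{-y\kappa^2}e^{y\Delta/2}\alpha\,e^{y\Delta/2}\,dy\,.
$$
The multipliers $1_\low$ and $1_\op$ act by spectral projections on the left and right, and have the same property.

Let $P=1(|h|\le\omega)$. Since $\|\alpha\|_\infty\le1$, the function $\phi=\tau(1_\low RK\alpha)$ is the diagonal of the kernel of $PAP$ for an operator $A$ with $\|A\|_\infty\le C$. By (\ref{dos}),
$$
|\phi(x)|\le CP(x,x)\le C\omega\,.
$$
We choose $U=(4g/\eta)\,1_\op RK\,\tau^*\phi$. Then $\|U\|_\infty\le C\eps^{-1/2}\omega\le\omega'/2$. By Lemma~\ref{lem:tr}, $\|U\|_2\le C\eps^{-1/2}\|\phi\|\le C\eps^{-1}\|\psi\|$. Lemma~\ref{lem:ent} now gives
$$
\frac\eta2\Hr\ge2g\re\langle\phi,Y\psi_\op\rangle-C\eps^{-2}T^{-1}e^{-\omega'/2T}\|\psi\|^2\,.
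$$
For $T\le T_1$ the last coefficient is smaller than any power of $\eps$. From (\ref{red2}) we conclude that $\F(\Gamma)-\F(\Gamma_0)\ge\eta\Hr/2$. Thus $T_c^+\le e^\delta T_*$.

\subsection{The superconducting phase}
In this subsection $B$ and $R^\pm$ are evaluated at $T_-=e^{-\delta}T_*$. Take $c$ as in (\ref{lower}), and let
$$
\Psi(x,y)=\sum_nc_nu_n(x_3)u_n(y_3)\,,\qquad\phi=\tau\Psi\,,\qquad S(x,y)=-(V_\eps f)(x-y)\Psi(x,y)\,.
$$
The function $\Psi$ and its derivatives up to second order are bounded by $C_0$, and $\|\phi\|^2=\Lambda^2Z/\ell\ge|\Omega|/C_0$. Our trial function is
$$
\alpha=B\,1_{\xi\xi'>0}\,S=GS+R^-S\,.
$$
It lies in $H^1_0$, because $B$ is bounded by a multiple of $G$.

Where $\xi\xi'>0$, the function $B$ decreases with the temperature. So for every $T\le T_-$, the left side of (\ref{hess}) at temperature $T$ is at most $\langle S,\alpha\rangle+\langle\alpha,V_\eps\alpha\rangle$. With $d=\alpha-f\Psi$ we have $V_\eps\alpha=-S+V_\eps d$, and this expression equals
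\begin{equation}\label{trial}
-\langle S,d\rangle+\langle d,V_\eps d\rangle\,.
\end{equation}
We write $d=d_1+d_2$, with $d_1=GS-w\Psi$ and $d_2=R^-S-\Psi$. Here $w=w(x-y)$ is cut off smoothly at distance $\Lambda/4$. The resulting errors are exponentially small in $\Lambda$, and are not displayed.

By the scattering equation, $d_1=-G\rho$ with
$$
\rho=(H+\kappa^2)(w\Psi)-S=w\,H\Psi-\nabla w\cdot(\nabla_x-\nabla_y)\Psi\,.
$$
The symmetry of $\Psi$ gives $|(\nabla_x-\nabla_y)\Psi|\le C_0|x_3-y_3|$. Hence (\ref{wbd}) implies $\|\rho\|+\|w\Psi\|\le C_0\eps\kappa^{-1/2}\|\phi\|$. We have $\langle S,d_1\rangle=-\langle w\Psi-G\rho,\rho\rangle$. Also $|V_\eps|\le C_0(H+\kappa^2)$, by Hardy's inequality and the localization used for (\ref{ims}). Therefore
\begin{equation}\label{d1}
|\langle S,d_1\rangle|+\langle d_1,|V_\eps|d_1\rangle\le C_0\eps^2\kappa^{-1}\|\phi\|^2\,.
\end{equation}

Let $\chi=\chi[R^-]$, and let $r$ and $r'$ lie in the support of $V_\eps$. Splitting $R^-$ at $H=\bar H$, we obtain from Lemma~\ref{lem:tr} and (\ref{br1}) that
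$$
\|\tau_rR^-\tau_{r'}^*-\chi\|\le C\eps^{3/8}\,.
$$
By symmetry and the boundary conditions, $\|\tau_r\Psi-\phi\|\le C\eps^2\|\phi\|$. Since $S=-\int(V_\eps f)(r')\,\tau_{r'}^*\tau_{r'}\Psi\,dr'$, it follows that
$$
\|\tau_rd_2-(g\chi-1)\phi\|\le C\eps^{11/8}\|\phi\|\,.
$$
Consequently
\begin{equation}\label{d2}
\begin{split}
\langle S,d_2\rangle&=g\langle\phi,(g\chi-1)\phi\rangle+o(\eps^2)\|\phi\|^2\,,\\
\langle d_2,|V_\eps|d_2\rangle&\le C_0\eps\|(g\chi-1)\phi\|^2+o(\eps^2)\|\phi\|^2\,.
\end{split}
\end{equation}

The function $\phi$ lies in the fiber $Q=0$. Let $M=m(T_-)+\kappa/(4\pi)$. By (\ref{slope}) and (\ref{g}), $\delta/C_0\le M-1/g\le C_0$. We have $\chi\le\chi[R^+]+C\eps^{3/4}$, and $\chi\ge-C$ by (\ref{br2}). By Lemma~\ref{lem:spec}, there is thus a number $0<\vartheta\le C_0/\kappa$ such that the operator $A=M+\vartheta-\chi$ satisfies
$$
0\le A\le2/g\,,\qquad\langle\phi,A\phi\rangle\le2\vartheta\|\phi\|^2
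$$
for small $\eps$. Then $\|A\phi\|^2\le4\vartheta\|\phi\|^2/g$, and so
$$
\|(g\chi-1)\phi\|^2\le C_0(\eps^2+\eps/\kappa)\|\phi\|^2\,.
$$
Combining this with (\ref{d1}) and (\ref{d2}), we find that (\ref{trial}) is at most
$$
-g^2\big(\delta/C_0-C_0/\kappa-o(1)\big)\|\phi\|^2\,.
$$
This is negative for large $\kappa$ and small $\eps$. Hence $T_c^-\ge e^{-\delta}T_*$. Since $T_c^-\le T_c^+$ and $\delta$ was arbitrary, Theorem~\ref{thm2} is proved.

\subsection{Proof of Theorem~\ref{thm1} and Corollary~\ref{cor}}
Let $T'=\pi T/(2e^{\gE})$. For non-integer $s$, let $E_T^0$ be obtained from $E_T(c^\nu)$ by replacing the integral in $b_{i0}$ with its asymptotic form $\sgn(\mu_i)\ln(|\mu_i|/T')$. Then $b_{i0}$ becomes $\ln(s^2-i^2)-2\ln(s^2T')$ for $i\le\nu$, and $-\ln(i^2-s^2)$ for $i>\nu$. Since $Z=\nu(\nu+\frac12)$, we obtain
\begin{equation}\label{E0}
E_T^0=-(2\nu+1)\ln(s^2T')+\Theta(s)\,.
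\end{equation}

Let $\dist(s,\Z)\ge a^2\eps^2$. If $s\le\eps^{-4}$, then $|\mu_i|\ge a^2\eps^6$ for all $i$. By (\ref{FF0}), the replacement changes $m_{c^\nu}(T_*)$ only by $o(1)$. By the last part of Lemma~\ref{lem:spec}, $E^0_{T_*}=-L/a+\ell\cdot o(1)$. Solving for $T_*$ and returning to the original units gives (\ref{main}).

For large $s$ we use the estimate
\begin{equation}\label{Theta}
\frac{\Theta(s)}{2\nu+1}=\ln\frac{4s^2}{e^2}+O\Big(\frac{1+\ln s+|\ln\dist(s,\Z)|}s\Big)\,,
\end{equation}
proved in the appendix. If $\eps s\to\infty$, then (\ref{bulk}) shows that $T_*/T_{\rm b}\to1$. This is part (iii) of the corollary. If $s\ge\eps^{-4}$, then by (\ref{Theta}) the right side of (\ref{main}) is also $(1+o(1))T_{\rm b}$. This completes the proof of Theorem~\ref{thm1}. Part (ii) follows from (\ref{main}) and (\ref{Theta}).

For part (i), take $t=L/(y|a|)$. Then $b_{i0}=2t+O(1)$ for $i<N$, and $b_{N0}=2zt+O(1)$. Up to $O(1)$, $E_T(c)/t$ is therefore the Rayleigh quotient at $\varphi^c$ of $\ell\sum_n\lambda_n|u_n^2\rangle\langle u_n^2|$, with weights $\lambda_n=2$ for $n<N$ and $\lambda_N=2z$. By (\ref{evec}), its maximum over $\mathcal K$ is the largest solution of
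$$
\frac{2(N-1)}{y-1}+\frac{2z}{y-z}=1\,.
$$
This is the stated quadratic equation. Hence $\max_cE_T(c)=-L/a+O(1)$, and (\ref{slope}) gives $\ln(1/T_*)=t+O(1)$. \qed

\appendix
\section{Properties of $E_T$}

We prove (\ref{slope}), (\ref{bulk}) and (\ref{Theta}). Let $T\le1$, and put
$$
F(y)=\int_0^y\tanh\Big(\frac x2\Big)\frac{dx}x\,,\qquad F_0(y)=\sgn(y)\ln\frac{2e^{\gE}|y|}\pi\,.
$$
The classical BCS integral states that $F-F_0\to0$ at infinity. Integrating the derivative of this difference gives
\begin{equation}\label{FF0}
|F(y)-F_0(y)|\le C_0e^{-|y|}\big(1+\big|\ln|y|\big|\big)\,.
\end{equation}
We have $b_{i0}+2\ln i=\beta(i/s)$, where $\beta(x)=\ln(x^2/T')+F((1-x^2)/T)$. The function $\beta(x)-2\ln\min\{x,1\}$ has total variation $O(1+t)$, and $\beta(x)=O(x^{-2})$ for $x\ge2$. For $1\le j\le N$, the quantity $b_{ij}+2\ln i$ is $O(1+\ln s)$ if $i\le3N$, and $O(s^2/i^2)$ if $i>3N$. In particular the limit (\ref{defE}) exists, and
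\begin{equation}\label{Ealt}
E_T(c)=\frac1Z\sum_{0\le j<i}p_{ij}(b_{ij}+2\ln i)-\ln2\pi-\frac2Z\sum_{i\le N}\Big(\sum_{j<i}p_{ij}-Z\Big)\ln i\,.
\end{equation}

Differentiation yields
$$
\frac{\partial E_T(c)}{\partial t}=\frac1Z\sum_ip_{i0}\Big(1+\tanh\frac{\mu_i}{2T}\Big)\,.
$$
Here $2/3\le p_{i0}/Z\le9/4$, and the sum of the factors $1+\tanh(\mu_i/2T)$ lies between $\lfloor s\rfloor$ and $C_0s$. This proves (\ref{slope}).

Next, $Z\ge s^2/9$, while $p_{i0}-Z$ and $\sum_{j<i}p_{ij}-Z$ are $O(s)$, and $p_{ij}\le1/2$ for $j\ge1$. So (\ref{Ealt}) gives
\begin{equation}\label{riem}
E_T(c)=\sum_{i\ge1}\beta(i/s)+O(1+t+\ln s)=s\int_0^\infty\beta(x)\,dx+O(1+t+\ln s)\,.
\end{equation}
In the second step we used the bound on the total variation, and Stirling's formula for the singularity at $0$.

Replacing $F$ by $F_0$ changes the integral by $O(T)$. It turns $\beta$ into $\ln(x^2(1-x^2)/T'^2)$ for $x<1$, and into $-\ln(1-x^{-2})$ for $x>1$. The integral of this function is
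$$
2\ln\frac4{e^2T'}=2\Big(t+\gE-2+\ln\frac8\pi\Big)\,.
$$
Division by $4\pi\ell$ gives (\ref{bulk}) and the remark following it.

The argument for (\ref{riem}) also applies to $E_T^0$. The logarithmic singularity at $x=1$ adds an error $O(1+\ln s+|\ln\dist(s,\Z)|)$. Taking $T=1$ and comparing with (\ref{E0}) gives (\ref{Theta}).

\end{document}
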